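\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ord}{\operatorname{ord}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large Algebraicity of classical integrable systems\\[3pt] with a higher order integral of motion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider natural Hamiltonians on a surface that have a nonconstant analytic potential and one additional integral of arbitrary order $N$ in the momenta. Unless the integral comes from separation of variables or the system is a simple wave, the action integrals satisfy linear differential equations with polynomial coefficients and the bifurcation diagram is algebraic. In $E_2$ simple waves do not occur, and for $N\geq3$ the potential itself is an algebraic function whenever the leading term of the integral satisfies an explicit generic condition. For $N=3$ this condition excludes only two types of leading terms, and both allow transcendental potentials.
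\end{abstract}

\section{Introduction}

This article concerns classical systems on a Riemannian surface with two conserved quantities,
\begin{align}
H&=\tfrac12 g^{ij}p_ip_j+V,\\
Y&=K+\text{terms of lower order}.
\end{align}
Here $Y$ is a polynomial of order $N$ in the momenta with leading term $K$. Throughout, all coefficients are real analytic, $V$ is not constant, and $Y$ is functionally independent of $H$. The even and odd parts of $Y$ are conserved separately, so we take $Y$ to have the parity of $N$. We assume neither separation of variables nor a third integral. The question is what kind of functions can solve the determining equations $\{H,Y\}=0$.

In the Euclidean plane $E_2$ the term $K$ is a homogeneous polynomial with constant coefficients in $p_x$, $p_y$ and $L_3=xp_y-yp_x$. Treating these as independent variables, we put
\begin{equation}
K_L=\frac{\partial K}{\partial L_3},\qquad
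K_\varphi=p_x\frac{\partial K}{\partial p_y}-p_y\frac{\partial K}{\partial p_x}.
\end{equation}
We shall prove that \emph{$V$ is an algebraic function of $x$ and $y$} if $N\geq3$ and
\begin{equation}\label{A}
p_x^2+p_y^2\ \text{ does not divide }K,\qquad \deg\gcd(K_L,K_\varphi)<N/2 .
\end{equation}
For generic $K$ the greatest common divisor is $1$. This result rests on a theorem that holds on every surface, for every $N$, and with no condition on $K$. Apart from separable systems and one further explicit class, the action integrals satisfy Picard--Fuchs equations and the critical values of $(H,Y)$ lie on an algebraic curve.

The search for third order integrals goes back to Drach \cite{drach}. Further potentials were found in \cite{fl,holt,kr}, and the classical results are reviewed in \cite{hiet}. Even for $N=3$ the determining equations have been solved only under additional assumptions \cite{mt}. The usual one is separation of variables, for instance in Cartesian \cite{gravel} or polar \cite{tw} coordinates. In the polar case Tremblay and Winternitz found a quantum potential built from the sixth Painlev\'e transcendent. Its classical counterpart satisfies a nonlinear equation, of which they obtained special algebraic solutions.

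Classical superintegrable potentials have often been observed to satisfy algebraic equations \cite{msw}. The closest general result known to us is Matveev's theorem that the Poisson brackets of the integrals of a superintegrable metric are algebraic functions of these integrals \cite{matveev}; see also \cite{bkm}. These results need three independent integrals, whereas we use two. The potential is essential here, since geodesic flows with one polynomial integral depend locally on arbitrary functions \cite{pt}.

Several ideas are borrowed. The critical values of $Y$ on an energy circle are the Riemann invariants of Bialy and Mironov \cite{bm}. Forms on the level sets of $(H,Y)$ make up the relative de Rham complex, studied for integrable systems in \cite{gvs}. Our dimension count is modelled on those for formal neighbourhoods with positive normal bundle \cite{hart,bost}.

In Section 2 the determining equations are rewritten in terms of a polynomial $J$ that describes the caustics. Its homogeneous linear factors are treated in Section 3. The other factors lead, in Section 4, to the Picard--Fuchs equations and the algebraic bifurcation diagram. Section 5 deals with the potential. The conclusions are collected as Theorems 3, 4 and 5 in Section 6.

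\section{Determining equations and caustics}

We work over a small complex ball $U$ around a generic real point, and shrink it finitely many times without comment. A point of $U$ is denoted by $x$, except where Cartesian coordinates are used. Polynomials in the momenta are split into absolutely irreducible factors with coefficients holomorphic in $U$.

In isothermal coordinates $z$ and $w=\bar z$, with conjugate momenta $p$ and $q$, we have $H=pq/\lambda+V$. Put $\Lambda=\lambda(E-V)$, so that $pq=\Lambda$ on $H=E$. The determining equations are $XY=0$, where
\begin{equation}
X=q\partial_z+p\partial_w+\Lambda_z\partial_p+\Lambda_w\partial_q .
\end{equation}
Here $\Lambda$ is differentiated at fixed $E$ and then $E=H$ is substituted. We also put
\begin{equation}
\partial_\theta=p\partial_p-q\partial_q,\qquad W=\partial_\theta Y,\qquad \nu=p\,dz-q\,dw .
\end{equation}
Up to a nonzero factor, $W$ is the Jacobian of $(H,Y)$ with respect to $(p,q)$.

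\begin{lemma}\label{l1}
$W$ is not identically zero. It is not divisible by $p$, by $q$, or by $H-e(x)$ with $e$ nonconstant.
\end{lemma}

\begin{proof}
Write $Y=a_0+\sum_{k=1}^n(a_kp^k+b_kq^k)$, where $a_k,b_k$ are polynomials in $H$ with coefficients depending on $x$. If $n=0$, then $XY=0$ makes $Y$ a function of $H$. Thus $n\geq1$, and by reality both $a_n$ and $b_n$ are nonzero. The extreme harmonics of $XY=0$ give Birkhoff's relations $\partial_wa_n=\partial_zb_n=0$ at fixed $E$.

Now $W=\sum k(a_kp^k-b_kq^k)$. If $H-e$ divides $W$, then $a_n(z,e)=b_n(w,e)=0$, so $e$ is constant. If $q$ divides $W$, then $a_n(z,V)=0$, so $V$ depends on $z$ alone. This is impossible for a real nonconstant $V$. The same argument applies to $p$.
\end{proof}

Where $W\neq0$ we use $(z,w,E,Y)$ as coordinates and denote the coordinate vector fields by $\nabla_z,\nabla_w,\partial_E,\partial_Y$. Then $X=q\nabla_z+p\nabla_w$ and $\partial_Y=W^{-1}\partial_\theta$. The operator $\nabla=dz\,\nabla_z+dw\,\nabla_w$ is the differential along the level sets of $(H,Y)$, and the word \emph{closed} will refer to it. These level sets are Lagrangian, so $\alpha_0=p\,dz+q\,dw$ is closed.

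Put $\psi=\nabla_wp=\nabla_zq$. From $pq=\Lambda$ and the closedness of $\partial_Y\alpha_0=\nu/W$ we obtain
\begin{equation}\label{hess}
q\nabla_zp=\Lambda_z-p\psi,\qquad p\nabla_wq=\Lambda_w-q\psi,\qquad 2\psi=XW/W .
\end{equation}
The relation $\nabla_z\nabla_w(pq)=\Lambda_{zw}$ becomes the Riccati equation
\begin{equation}\label{ric}
pq\,(X\psi+2\psi^2)-X(pq)\,\psi+\Lambda_z\Lambda_w-pq\,\Lambda_{zw}=0 .
\end{equation}

Call an irreducible factor $F$ of $W$ \emph{invariant} if it divides $XF$. The double poles in (\ref{ric}) show that every other factor is simple. Let $J$ be the product of the noninvariant factors and let $\ell=\deg J$. Then $2\psi=XJ/J+\chi$, where $\chi$ is a polynomial of degree at most one, and (\ref{ric}) reads
\begin{equation}\label{jac}
pq\,(X+\chi)^2J-X(pq)\,(X+\chi)J+2(\Lambda_z\Lambda_w-pq\,\Lambda_{zw})J=0 .
\end{equation}

The denominators of $\nabla_ip_j$ divide $W$. By (\ref{hess}) and Lemma \ref{l1}, the functions $J\nabla_ip_j$ are therefore polynomials of degree at most $\ell+1$, and
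\begin{equation}\label{pole}
J\nabla_ip_j=-\frac{XJ}{2pq}\,\nu_i\nu_j\qquad\text{on }J=0 .
\end{equation}
In any coordinates on $U$ we can thus write $\nabla=d_x+J^{-1}v$. Here $d_x$ is the differential at fixed momenta, and the components of $v$ are polynomial vector fields in the momenta that raise degrees by at most $\ell$. The $1$-form $b=v(J)$ satisfies
\begin{equation}\label{b}
b=-\frac{(XJ)(\partial_\theta J)}{2pq}\,\nu\qquad\text{on }J=0 .
\end{equation}
It does not vanish identically on any component of $J=0$. Indeed, the irreducible curves tangent to $\partial_\theta$ are $p=0$, $q=0$ and $H=e(x)$, and these are either invariant or excluded by Lemma \ref{l1}.

On a component of $J=0$ we have $Y=\Gamma(x,E)$, where $\Gamma$ is algebraic in $E$. The equation $Y=\Gamma(x,E)$ defines a caustic of the level set $(E,Y)$. With $\mu=\Gamma_E$ we have, on this component,
\begin{equation}\label{gam}
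d_pY=\mu\,d_pH,\qquad d_x\Gamma=d_xY-\mu\,d_xH=\rho\,\nu ,
\end{equation}
where the last equality follows from $XY=0$. Moreover $\rho\not\equiv0$. Otherwise $Y-\Gamma(H)$ would be an integral vanishing on a hypersurface transversal to $X$, and would vanish identically.

\begin{lemma}\label{l2}
There is a nonzero polynomial $\Pi(E,Y)$ with constant coefficients such that $W/J$ divides $\Pi(H,Y)$.
\end{lemma}

\begin{proof}
At a generic zero of an invariant factor the fields $\nabla_z,\nabla_w,\partial_\theta$ are regular and independent, and they annihilate $H$ and $Y$. So $(H,Y)$ has rank at most one on this hypersurface. If $H$ is constant on its fibres over $U$, then $H$ is constant on it by Lemma \ref{l1}. Otherwise one fibre is mapped onto a dense subset of an algebraic curve, and by the rank condition this curve contains the whole image. Take a product of powers of the resulting equations.
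\end{proof}

\begin{lemma}\label{l3}
$J$ vanishes at $p=q=0$ with multiplicity one or two. In the second case its quadratic part is a linear combination of $p^2$ and $q^2$.
\end{lemma}

\begin{proof}
The orbits of $X$ through the zero section fill an invariant hypersurface, so $J$ does not vanish identically on a generic one. Along it $p\sim c_1t$, $q\sim c_2t$ and $J\sim ct^k$, where $c_1c_2=\lambda^2V_zV_w\neq0$. The lowest term of (\ref{jac}) gives $k^2-3k+2=0$, which proves the first claim.

With $X_0=c_1\partial_p+c_2\partial_q$, the lowest homogeneous part $Q$ of $J$ satisfies
\[
pq\,X_0^2Q-(c_1q+c_2p)X_0Q+2c_1c_2Q=0 .
\]
The left-hand side vanishes for $Q=p^2$ and $Q=q^2$. For $Q=pq$ it equals $-(c_1q-c_2p)^2$.
\end{proof}

We call an irreducible factor of $J$ \emph{straight} if it is a linear form in the momenta, and \emph{curved} otherwise. We use the same letter for a factor and for its zero set. By Lemma \ref{l3} there are at most two straight factors.

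\section{Straight factors}

Let $L$ be a straight factor. It is not isotropic, by Lemma \ref{l1}, so there are orthogonal coordinates in which
\begin{equation}
L=p_1,\qquad H=\frac{p_1^2}{h_1}+\frac{p_2^2}{h_2}+V .
\end{equation}
Put $g_i=(E-V)h_i$. By (\ref{pole}), among the $\nabla_ip_j$ only $\nabla_1p_1$ has a pole along $L$. The double pole in $\nabla_2\nabla_1p_1=\nabla_1\nabla_2p_1$ must cancel. Hence
\begin{equation}\label{m}
\nabla_2p_1=\nabla_1p_2=mp_1
\end{equation}
with $m$ regular at a generic point of $L$. Thus $\nabla_2$ is regular along $L$ and tangent to it, and on $L$ the function $\Gamma$ depends only on $x_1$ and $E$.

The function $r=\nabla_1(p_1^2)$ is generically regular and nonzero on $L$. From $\nabla_1H=0$ and $\nabla_2r=\nabla_1(2mp_1^2)$ we find, using $(x,E)$ as coordinates on $L$,
\begin{equation}\label{r}
r=g_1\,\partial_1\log g_2,\qquad \partial_2\log r=2m .
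\end{equation}
In particular $r$ is a polynomial in $E$ of degree at most one.

We claim that $\partial_2\log r$ does not depend on $E$. On $L$ we have $Y^2=R(x_1,E)$ with $R$ polynomial in $E$, and $\partial Y/\partial p_1=\partial H/\partial p_1=0$. Therefore $Y^2-R(x_1,H)=p_1^2Z$ with $Z$ an even polynomial. Applying $\nabla_1$ gives $rZ=-\partial_1R$ on $L$. The right-hand side is nonzero because $\rho\not\equiv0$, and it is independent of $x_2$. So the root of $r$, if there is one, is independent of $x_2$. This proves the claim.

\begin{theorem}\label{t1}
Suppose that $J$ has two straight factors or has no curved factor. Then all factors of $J$ are straight and one of the following holds.
\begin{enumerate}
\item[(a)] $Y$ is a function of $H$ and of an integral of order one or two.
\item[(b)] The system is a simple wave, that is,
\begin{equation}\label{sw}
H=\frac{p_1^2}{\big(a(x_1)x_2+c(x_1)\big)^2}+\frac{p_2^2}{h(x_1)}+V(x_1),\qquad a\neq0,
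\end{equation}
and the coefficients of $Y$ in the associated orthonormal frame depend only on $x_1$.
\end{enumerate}
In $E_2$ case (a) holds.
\end{theorem}

\begin{proof}
(i) Let there be two straight factors. By Lemma \ref{l3} they are orthogonal, so we take them to be $p_1$ and $p_2$, and no other factor of $J$ vanishes at the origin. Then $\nabla_2p_1$ is holomorphic near the zero section and divisible by $p_1p_2$. So $m$ vanishes at $E=V$, and the claim above gives $\partial_2r=0$. This means
\[
\partial_1\partial_2\log g_2=-(\partial_1\log g_2)(\partial_2\log g_1).
\]
By symmetry the right-hand side also equals $\partial_1\partial_2\log g_1$. After reparametrizing the two coordinates we have $h_1=h_2=h$, and $\partial_2r=0$ becomes $\partial_1\partial_2\big((E-V)h\big)=0$ for all $E$.

Hence $h=f_1(x_1)+f_2(x_2)$ and $hV=u_1(x_1)+u_2(x_2)$, and $Q=p_1^2-f_1H+u_1$ is an integral. On $p_1=0$ both $Q$ and $Y$ are functions of $(x_1,H)$, with $\partial_1Q=-r\neq0$. This hypersurface is generically transversal to the flow, so $Y$ is a function of $H$ and $Q$. The level sets are those of $(H,Q)$, and so $J=p_1p_2$.

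(ii) Let $J=p_1$. Then $\nabla_2p_1$ and $\nabla_2p_2$ are polynomials of degree at most one, so $m=m(x)$. Setting $p_2=0$ in $\nabla_2H=0$ gives $\partial_2V=0$ and $2m=\partial_2\log h_1$. Now (\ref{r}) gives $\partial_1\partial_2\log h_2=0$, so we can arrange $h_2=h(x_1)$.

Then $\nabla_2H=0$ implies $\nabla_2p_2=0$, and applying $\nabla_2$ to (\ref{m}) gives $\partial_2m+m^2=0$. Thus $\sqrt{h_1}=ax_2+c$. The field $\nabla_2$ annihilates $p_1/\sqrt{h_1}$, $p_2$ and $Y$, so the coefficients of $Y$ in the orthonormal frame are independent of $x_2$. If $a\neq0$ we have (b). If $a=0$, then $p_2$ is constant on the level sets and we have (a).

(iii) Suppose that $a\neq0$ in $E_2$. The single factor $J$ is real, and so are the coordinates. After subtracting a polynomial in $H$ from $Y$ we may assume $\partial_\theta K\neq0$. The curves $x_1=\mathrm{const}$ have curvature proportional to $h'/(ax_2+c)$, and $x_2$ is proportional to arc length. They are therefore straight lines or logarithmic spirals.

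The squared norm of the tensor $K$ is a polynomial in the Cartesian coordinates, and it is constant on these unbounded curves. If $K$ had degree $i\geq1$ in $L_3$, its norm would grow like the $i$-th power of the distance in every real direction. So $K$ has constant coefficients. Since $L$ divides $\partial_\theta K$, the curves are parallel lines. Hence $a=0$, a contradiction.
\end{proof}

Case (b) is not empty. Let $\Omega$ be a function on the plane whose level curves are straight lines with unit normal $(\cos\Omega,\sin\Omega)$. Such functions depend on an arbitrary function of one variable. Let $h(\Omega)>0$ and $h(\Omega)V(\Omega)$ be independent solutions of
\[
g''+5\cot(3\Omega)\,g'-4g=0 .
\]
Put $H=(p_x^2+p_y^2)/h+V$, $g=h(E-V)$ and $P+iQ=e^{-i\Omega}(p_x+ip_y)$. Along an orbit $dQ/d\Omega=-P$ and $dP/d\Omega=Q+g'/(2P)$. It follows that
\[
Y=\operatorname{Im}(p_x+ip_y)^3+3gP\sin3\Omega+(6g'\sin3\Omega+9g\cos3\Omega)\,Q,
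\]
with $E$ replaced by $H$, is a third order integral.

\section{Curved factors}

In this section $J$ has at least one curved factor. By Theorem \ref{t1} it then has at most one straight factor.

Let $C$ be a curved factor. Near a generic point of $C$ we have $Y-\Gamma(x,H)=\tau^2$, and $(x,E,\tau)$ are local coordinates. For a function $f$ we write $f^\pm=f(x,E,\pm\tau)$. The \emph{action integral} of $C$ is
\begin{equation}
I(x;E,Y)=\int^x(\alpha_0^+-\alpha_0^-),
\end{equation}
taken at fixed $(E,Y)$ from the caustic to $x$. It is the action along a path on the level set that goes from $x$ to the caustic on one sheet and returns on the other. It is odd in $\tau$.

\begin{theorem}\label{t2}
Suppose that $J$ has a curved factor.
\begin{enumerate}
\item[(i)] The action integral of each curved factor satisfies a nonzero linear ordinary differential equation in $Y$, and one in $E$. The coefficients are polynomial in $(E,Y)$ and holomorphic in $x$.
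\item[(ii)] The critical values of $(H,Y):T^*U\to\mathbb C^2$ lie on an algebraic curve.
\end{enumerate}
\end{theorem}

Nothing is known in advance about the dependence of $H$ and $Y$ on $x$, so the finiteness theorems of algebraic geometry do not apply. They are replaced by the following count.

\subsection{Closed forms with poles on the caustics}

Fix a generic point $x_0$ and coordinates $(s,t)$ centred there. If there is a straight factor $L$, take $s=x_2$ and $t=x_1$. Let $\mathcal Z(M,D)$ be the space of closed forms $\alpha=J^{-M}(A_s\,ds+A_t\,dt)$, where $A_s,A_t$ are polynomials of degree at most $D$ in the momenta with coefficients holomorphic near $x_0$.

\begin{lemma}\label{l4}
Let $M\geq2$. There is a subspace of $\mathcal Z(M,D)$, of codimension at most $2\ell(D+1)(\ell D+1)$, whose elements satisfy
\begin{equation}\label{exact}
\alpha_s=\nabla_sf\quad\text{on }t=0,\qquad\text{for some }f\in J^{2-M}\,\mathbb C[[s]][p,q].
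\end{equation}
\end{lemma}

\begin{proof}
Put $j=\ell D+1$ and $J_0=J|_{x_0}$. The polynomial $J_0$ is squarefree of degree $\ell$. We compute Taylor series modulo the ideal generated by $t^{j+1}$ and $t^jdt$, which is stable under $\nabla$. Give $s,t,ds,dt$ weight one. Then $d_x$ preserves the weight and $v$ raises it. We shall use the formula
\begin{equation}\label{nab}
\nabla\big(g/J^{n}\big)=J^{-n-2}\big[J^2d_xg+Jv(g)-ng\,(Jd_xJ+b)\big].
\end{equation}
The same formula for $1$-forms shows that the lowest weight part of the numerator of a closed form is $d_x$-closed.

Suppose that the numerator $A$ of $\alpha$ starts in weight $k\geq1$. By Euler's formula its lowest part is $d_xg$, where
\[
g=\sum_{i\leq\min(j,k)}g_i\,s^{k-i}t^i,\qquad g_i\in\mathbb C[p,q],\quad\deg g_i\leq D .
\]
If $J_0^2$ divides $g$, we subtract $\nabla\big(gJ_0^{-2}J^{2-M}\big)$. By (\ref{nab}) the result lies in $\mathcal Z(M,D)$ and starts in higher weight. We must count the conditions for this divisibility.

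(i) The form $\alpha-\nabla(g/J^M)$ is closed. Its numerator over $J^{M+2}$ has no terms of weight at most $k$, and its part of weight $k+1$ is congruent to $Mg\,b|_{x_0}$ modulo $J_0$. This part is $d_x$-closed, so (\ref{b}) gives
\begin{equation}\label{char}
\nu\wedge d_xg=0\qquad\text{on }J_0=0 .
\end{equation}
If $g=J_0\tilde g$, the same argument applied to $\alpha-\nabla(\tilde g/J^{M-1})$ shows that $\tilde g$ also satisfies (\ref{char}).

(ii) On a curved component the function $\kappa=\nu_t/\nu_s$ is not constant, and (\ref{char}) says that
\begin{equation}\label{bin}
g_i=\binom ki\kappa^ig_0,\qquad i\leq\min(j,k).
\end{equation}
So $g$ vanishes on this component as soon as $g_0$ does. On $L$ we have $\nu_s=0$, and for $k\leq j$ equation (\ref{char}) gives $g=g_kt^k$ there.

Polynomials of degree at most $D$, restricted to a plane curve of degree $\ell'$, span a space of dimension at most $\ell'(D+1)$. For $k\leq j$, therefore, at most $\ell(D+1)$ linear conditions make $g$ divisible by $J_0$. At most as many more make it divisible by $J_0^2$.

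(iii) For $k>j$ no conditions are needed. If $g_0\not\equiv0$ on a curved component, then (\ref{bin}) represents $\kappa^j$ as a ratio of two polynomials of degree at most $D$. Such a ratio has at most $\ell D$ poles on the normalized projective curve, while $\kappa^j$ has at least $j>\ell D$. So $g$ vanishes on the curved components, and the same reasoning applies to $\tilde g$.

Along $L$, the field $\nabla_s$ does not raise the order of a pole, while $\nabla_t$ raises it by exactly two. From $\nabla_t\alpha_s=\nabla_s\alpha_t$ it follows that $L^2$ divides $A_s$. Hence $(L|_{x_0})^2$ divides $\partial_sg$. It then divides $g$, because every monomial of $g$ contains $s$. Altogether $J_0^2$ divides $g$.

After at most $2\ell(D+1)j$ linear conditions the subtraction can thus be repeated indefinitely. The subtracted primitives have increasing weight and bounded degree in the momenta. Their sum, restricted to $t=0$, gives (\ref{exact}).
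\end{proof}

\subsection{The Picard--Fuchs equations}

We prove Theorem \ref{t2}(i). By Lemma \ref{l2}, the field $\Pi\partial_Y$ is $J^{-1}$ times a polynomial vector field. Consider the operators
\begin{equation}
\mathcal L=\sum_{0\leq i,j,k\leq n}c_{ijk}\,E^iY^j(\Pi\partial_Y)^k,\qquad c_{ijk}\in\mathbb C .
\end{equation}
They commute with $\nabla$ and form a space of dimension $(n+1)^3$. The forms $\mathcal L\alpha_0$ lie in $\mathcal Z(M,D)$ with $M,D=O(n)$, and the codimension in Lemma \ref{l4} is $O(n^2)$. For large $n$ there is therefore an $\mathcal L\neq0$ such that $\mathcal L\alpha_0$ satisfies (\ref{exact}).

On $t=0$ we then have $\nabla_s(\mathcal LI-f^++f^-)=0$. The expression in brackets is an odd Laurent series in $\tau$, whose coefficients are formal power series in the other coordinates. The operator
\[
\nabla_s=\partial_s-\frac{\Gamma_s}{2\tau}\,\partial_\tau
\]
is injective on such series, since $\Gamma_s=\rho\nu_s\neq0$. So $\mathcal LI=f^+-f^-$. At $s=0$ the right-hand side is an algebraic function of $(E,Y)$, and is annihilated by a nonzero operator in $\mathbb C[E,Y]\langle\partial_Y\rangle$. This gives an equation for $I(x_0;\cdot)$.

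For each $n$, the points $x$ at which the functions $E^iY^j\partial_Y^kI(x;\cdot)$ with $i,j,k\leq n$ are linearly dependent form an analytic set. These sets cover all generic points, so by Baire's theorem one of them is the whole domain. Cramer's rule gives an equation
\begin{equation}\label{PF}
\sum_{k=0}^{n}a_k(x;E,Y)\,\partial_Y^kI=0,\qquad a_n\not\equiv0,
\end{equation}
with coefficients holomorphic in $x$. By analytic continuation it holds near all generic points of $C$. The same proof works with $\partial_E$ in place of $\partial_Y$.

\subsection{The bifurcation diagram}

We use two classical facts about an isolated critical point of a holomorphic function $f(\zeta,\pi)$, with Milnor fibres $F_y=\{f=y\}$.
\begin{enumerate}
\item[(M1)] $F_y$ is connected, and the variation operator $H_1(F_y,\partial F_y)\to H_1(F_y)$ of the monodromy is an isomorphism \cite[Chapter 2]{agv}.
\item[(M2)] If a holomorphic $2$-form $\omega$ is such that all periods of $\omega/df$ on the fibres vanish identically, then $\omega=df\wedge dg$ for a holomorphic germ $g$. This is the theorem of Brieskorn and Sebastiani \cite{bs}.
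\end{enumerate}

We now prove Theorem \ref{t2}(ii). The critical set of $(H,Y)$ is invariant under $X$ and lies in $W=0$. After shrinking $U$, each of its components is a hypersurface or the graph of a holomorphic section $P(x)$. The components on which $W/J$ vanishes are covered by Lemma \ref{l2}. They include all hypersurfaces, since these are invariant.

Let $P$ be one of the remaining sections. The zero section is not invariant, so $P\neq0$. If $H(P)$ is constant, the critical values lie on a line. Otherwise $Y(P)=\Delta(H(P))$ for a holomorphic function $\Delta$. We assume that $\Delta$ is not algebraic and derive a contradiction.

(i) \emph{$P$ lies on a curved factor.} We may suppose that $P$ lies on the straight factor $L$. Then $XL=0$ at $P$, by invariance. On the line $L$ we have $XL=c_1pq+c_0\not\equiv0$. Hence $c_0c_1\neq0$, and the zeros of $XL$ on $L$ are $\pm P$.

If $L^2$ divided the highest or the lowest homogeneous part of $J$, the corresponding part of (\ref{jac}) would give $c_1=0$ or $c_0=0$. So both extreme parts of $J/L$ are nonzero on $L$. As $J/L$ is not homogeneous, it has a zero $P'(x)\neq0$ on $L$.

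At $P'$ we have $J=XJ=0$ and $pq\neq0$. By (\ref{jac}), $J$ vanishes along the orbits through the points $P'(x)$. If $XL\neq0$ at $P'$, these orbits would fill an invariant hypersurface in $J=0$, which is impossible. Thus $P'=\pm P$, and by parity $P$ lies on a curved factor $C$.

(ii) \emph{Reduction to a plane curve singularity.} Outside a hypersurface in the space of $(x,E)$ the following conditions hold.
\begin{itemize}
\item The coefficient $a_n(x;E,\Delta(E))$ in (\ref{PF}) is nonzero. This uses the assumption on $\Delta$.
\item At the zeros of $J$ on $H=E$ we have $pq\,(XJ)(\partial_\theta J)\,\rho\neq0$.
\item Distinct zeros of this kind near $P$ have distinct values of $Y$.
\end{itemize}
For the last condition, note that two branches with the same $\Gamma$ have parallel $\nu$ by (\ref{gam}). Their momenta then agree up to sign, and near $P\neq0$ they coincide.

Take a generic $x_0$, put $E_0=H(P(x_0))$, and take a small disc $|\zeta|\leq\varepsilon$ through $x_0$ in a generic direction. The disc is transversal to the velocity at $P(x_0)$, and the three conditions hold on it for $E=E_0$ and $\zeta\neq0$. Near $P(x_0)$, the part of $H=E_0$ over the disc is a surface with coordinates $(\zeta,\pi)$, on which $\alpha_0=\pi\,d\zeta$.

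On this surface the function $f=Y-\Delta(E_0)$ has an isolated critical point. Indeed, the nearby critical points of $(H,Y)$ at energy $E_0$ form one orbit, which is transversal to the surface. By Lemma \ref{l1} we also have $f(0,\pi)\not\equiv0$.

For small $y\neq0$ the Milnor fibre $F_y$ is thus a finite branched cover of the disc. Its ramification points are simple and lie over distinct points. The curve cut out by $C$ is not contained in $f=0$, since the critical point is isolated and $f(0,\pi)\not\equiv0$. So at least one ramification point belongs to $C$.

(iii) \emph{All relative periods satisfy (\ref{PF}).} Fix $\zeta_0$ with $|\zeta_0|=\varepsilon$, and let $S\subset F_y$ be the fibre over it. Join $\zeta_0$ to the branch points by disjoint paths. The lift of the $i$-th path through its ramification point is an arc $e_i$ joining two points of $S$. These arcs form a basis of $H_1(F_y,S)$, and by (M1) they form a connected graph.

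Carrying the endpoints of a chain $\gamma$ around the $i$-th branch point replaces $\gamma$ by
\[
\gamma-\langle\partial\gamma,\partial e_i\rangle\,e_i ,
\]
where the points of $S$ are taken to be orthonormal. If two arcs share an endpoint, their boundaries have nonzero scalar product. Hence the chains obtained from any single arc by these operations span $H_1(F_y,S;\mathbb Q)$.

For an arc belonging to $C$, the integral of $\pi\,d\zeta$ is a branch of $\pm I$. Equation (\ref{PF}) is preserved by continuation in $\zeta$. So for every $\gamma\in H_1(F_y,S)$ the integral $\int_\gamma\pi\,d\zeta$ satisfies (\ref{PF}) at $\zeta=\zeta_0$, $E=E_0$.

(iv) \emph{The contradiction.} This equation is nonsingular at $y=0$, so all these integrals are single-valued in $y$. The set $S$ meets every boundary component of $F_y$, so $H_1(F_y,S)$ maps onto $H_1(F_y,\partial F_y)$. By (M1), the periods of $\pi\,d\zeta$ over all closed cycles vanish. Their derivatives in $y$ are, up to sign, the periods of $d\pi\wedge d\zeta/df$. By (M2), $d\pi\wedge d\zeta=df\wedge dg$. This is false at the critical point, and Theorem \ref{t2} is proved.

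\section{The potential}

\subsection{Derivations}

Let $\mathbb K$ be the algebraic closure of the field of meromorphic functions on $U$. We use arbitrary $\mathbb C$-linear derivations $\delta$ of $\mathbb K$, with no continuity requirement. In characteristic zero, a derivation over a subfield can be prescribed freely on elements that are algebraically independent over that subfield.

A factor $C$ of $J$ is a plane curve over $\mathbb K$. We extend $\delta$, $\partial_z$ and $\partial_w$ to its function field by letting them annihilate $E$. As in (\ref{gam}),
\begin{equation}\label{dg}
\delta\Gamma=\delta Y-\mu\,\delta H ,
\end{equation}
where on the right $\delta$ acts on the coefficients. Put
\begin{equation}
u=\frac pq=-\frac{\partial_z\Gamma}{\partial_w\Gamma},\qquad
\sigma=\frac{\delta\Gamma}{\partial_w\Gamma}.
\end{equation}

\begin{lemma}\label{l5}
Suppose that $J$ has a curved factor and that $pq$ does not divide $K$. Then, for every factor $C$ of $J$, we have $\ord\sigma\geq\min(0,\ord u)$ at every point of the normalized projective curve.
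\end{lemma}

\begin{proof}
Let $e$ be the value of $E$ at the point. Put $t=E-e$, or $t=1/E$ if $e=\infty$, and expand $\Gamma=\sum a_rt^r$ in a Puiseux series. Let $\omega$ be the smaller of the orders in $t$ of $\partial_z\Gamma$ and $\partial_w\Gamma$. We must show that $\delta\Gamma$ has order at least $\omega$.

If $e\in\mathbb C\cup\{\infty\}$, the derivations act only on the coefficients. For $r<\omega$ we have $\partial_za_r=\partial_wa_r=0$. So $a_r\in\mathbb C$ and $\delta a_r=0$.

Let $e$ be nonconstant. Choose a $\mathbb K$-linear combination $\partial$ of $\partial_z,\partial_w$ with $\partial e=1$. After replacing $\delta$ by $\delta-(\delta e)\partial$ we have $\delta\Gamma=\sum(\delta a_r)t^r$. Since $\partial\Gamma$ has order at least $\omega$,
\begin{equation}\label{rec}
\partial a_r=(r+1)a_{r+1}\qquad(r<\omega).
\end{equation}
Starting from the lowest exponents, we see that $a_r=0$ for $r<\omega+1$ unless $r$ is a nonnegative integer. If $\omega\leq0$, the proof is complete.

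Let $\omega>0$. By reality neither $p$ nor $q$ divides $K$. So $W=0$ has no isotropic points at infinity, and $E=\infty$ at all its infinite points. Our point therefore has finite momenta. There $\mu=a_1$ is finite and $d_x\Gamma=0$, so by (\ref{gam}) it is a critical point of $(H,Y)$, with critical value $(e,a_0)$.

By Theorem \ref{t2}(ii), $a_0$ is algebraic over $\mathbb C(e)$. By (\ref{rec}) the same holds for all $a_r$ with $r<\omega$, and so $\delta a_r=0$.
\end{proof}

\subsection{The Euclidean plane}\label{s52}

Assume that $N\geq3$ and that (\ref{A}) holds. Write $K_\varphi=GA$ and $K_L=GB$, with $A,B$ coprime, and put $n=N-\deg G>N/2$. The leading term of $W$ is a nonzero constant multiple of
\begin{equation}\label{top}
G\cdot\big(A+(xp_x+yp_y)B\big).
\end{equation}
We call the roots $[p_x:p_y]$ of the second factor \emph{regular directions}. They are not isotropic.

At a generic point there are $n$ distinct regular directions, and $K_L\neq0$ in each of them. To see this, regard a direction at $(x,y)$ as a line, that is, as a point $[p_x:p_y:L_3]$ of $\mathbb P^2$. Along a nonisotropic line $A,B,G$ are constant, while $xp_x+yp_y$ is a nonconstant affine function. A root with $B=0$ has $A=0$, and there are finitely many such lines. A line with $B\neq0$ is a root at exactly one of its points, and the derivative along the line is nonzero there. So the second factor in (\ref{top}) has no repeated factor involving the momenta, and roots with $GB=0$ occur only over a curve.

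Let $\delta$ be any derivation of $\mathbb K$ with $\delta x=\delta y=0$. Then $\delta K=0$, so $\deg\delta Y\leq N-2$. On a branch of $W=0$ going to infinity in a regular direction we have $\mu=O(|p|^{N-2})$, and
\begin{equation}
d_xY-\mu\,d_xH=K_L\,(p_y\,dx-p_x\,dy)+O(|p|^{N-2}).
\end{equation}
This is nonzero, so the branch is not critical and belongs to a factor of $J$. By (\ref{dg}), $\sigma=O(|p|^{-2})$ on it. Thus \emph{$\sigma$ has at least a double zero at each regular direction.}

We need one remark about odd $N$. On a straight factor, $\Gamma$ is then a nonzero odd polynomial in $\sqrt{E-V}$. Its lowest term shows that
\begin{equation}\label{odd}
\text{every derivation that annihilates this $\Gamma$ annihilates $V$.}
\end{equation}

The polynomial $J$ has a curved factor. Otherwise $n\leq2$ by Lemma \ref{l3}, so $N=3$ and there are two straight factors. By (\ref{odd}), $V$ would be constant in two independent directions. Thus Lemma \ref{l5} applies, and there is at most one straight factor. We distinguish two cases.

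1. \emph{$N$ is odd and a straight factor has a regular direction.} On this factor $u$ is constant. So $\sigma$ has no poles and has a zero, that is, $\sigma=0$. By (\ref{odd}), $\delta V=0$.

2. \emph{All other cases.} The polynomial $W$ vanishes at the origin and has the parity of $N$. Counting its zeros on a generic line through the origin, we find that the degrees of $u$ on the curved factors add up to at most $N-1$, and to at most $N-2$ if $N$ is even.

The curved factors carry all $n$ regular directions if $N$ is odd, and at least $n-1$ of them if $N$ is even. Since $2n>N$, some curved factor $C$ carries more than $\frac12\deg u|_C$ regular directions. On $C$ the function $\sigma$ then has more zeros than the number of poles allowed by Lemma \ref{l5}. Hence $\delta\Gamma=0$ on $C$, for every $\delta$ that annihilates $x$ and $y$.

The commutators $[\delta,\partial_z]$ and $[\delta,\partial_w]$ also annihilate $x$ and $y$. It follows that $\delta u=0$. The nonconstant function $u$ has a zero on $C$. This zero is not at infinity, so $p=0$ and $E=V$ there. Writing $u=c(E-V)^r+\cdots$ with $c\neq0$ and $r>0$, we obtain $rc\,\delta V=0$.

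In both cases $\delta V=0$ for all derivations over $\mathbb C(x,y)$. So $V$ is algebraic over $\mathbb C(x,y)$.

It remains to see when (\ref{A}) fails for $N=3$. If $p_x^2+p_y^2$ divides $K$, it divides $K_L$ and $K_\varphi$. So failure always means $\deg G\geq2$. Then either $K_L=0$, or
\[
K_\varphi=(c_1p_x+c_2p_y+c_3L_3)\,K_L
\]
with real constants $c_i$. In the second case let $k(p_x,p_y)L_3^i$, with $i\geq1$, be the highest term of $K$ in $L_3$. Then $k_\varphi=ic_3k$, where $i$ is this positive integer. Since $k$ is periodic in the angle, $c_3=0$. A translation of the origin removes $c_1$ and $c_2$, so that $K_\varphi=0$. Thus
\begin{equation}\label{exc}
K=K(p_x,p_y)\qquad\text{or}\qquad K=aL_3^3+cL_3(p_x^2+p_y^2).
\end{equation}

\subsection{Arbitrary surfaces}\label{s53}

Assume that $N\geq3$, that $pq$ does not divide $K$, and that $W$ is irreducible. By Lemma \ref{l3}, $J=W$, and this is a curved factor $C$. Assume also that $N\leq4$, or that the projective closure of $C$ is smooth except for a possible node at the origin. We rescale the momenta to an orthonormal frame, so that $H=pq+V$. Let $\delta$ be any derivation of $\mathbb K$.

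We claim that $\sigma=c_1u+c_0$ with $c_i\in\mathbb K$. If $N\leq4$, a generic line through the origin meets $C$ in only one further pair of opposite points. The even function $\sigma$ is then a rational function of $u$, and Lemma \ref{l5} gives the claim.

In the other case, Lemma \ref{l5} shows that $q\sigma$ is regular at finite points, vanishes on each branch at the origin, and grows at most linearly. It is therefore a section of $\mathcal O(1)$ on the plane curve. Such a section is the restriction of a polynomial of degree at most one, and here this polynomial vanishes at the origin. The claim follows.

After subtracting a combination of $\partial_z$ and $\partial_w$ from $\delta$, we thus have $\delta\Gamma=0$. On $C$ we have $2\mu pq=pY_p+qY_q$, so (\ref{dg}) gives
\[
2pq\,\delta Y-(pY_p+qY_q)\,\delta V=\Theta W
\]
with a polynomial $\Theta$ of degree at most two. Setting $q=0$ gives $\Theta(p,0)=-\delta V$, and setting $p=0$ gives $\Theta(0,q)=\delta V$. Hence $\delta V=0$ and $\Theta$ is a multiple of $pq$. So $\delta Y$ is a multiple of $\partial_\theta Y$, that is, $\delta$ acts on $Y$ as an infinitesimal rotation.

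Consequently every derivation acts on $V$ and on the rotation invariants of the coefficients of $Y$ as a combination of $\partial_z$ and $\partial_w$. No three of these functions can be algebraically independent.

\section{Summary and Conclusion}

Recall that the data are real analytic, $V$ is not constant, and all statements refer to a neighbourhood of a generic point. Theorems \ref{t1} and \ref{t2} combine into the following result.

\begin{theorem}
Let a natural Hamiltonian on a surface have an independent polynomial integral $Y$ of any order. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $Y$ is a function of $H$ and of an integral of order one or two.
\item[(b)] The system is a simple wave (\ref{sw}).
\item[(c)] The polynomial $J$ has curved factors. Their action integrals satisfy linear differential equations in $E$ and in $Y$ with polynomial coefficients, and the bifurcation diagram of $(H,Y)$ lies on an algebraic curve.
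\end{enumerate}
In $E_2$ either (a) or (c) holds.
\end{theorem}

Section \ref{s52} gives the result on the potential.

\begin{theorem}\label{t4}
Let a potential $V$ in $E_2$ allow an integral of order $N\geq3$ whose leading term satisfies (\ref{A}). Then $V$ is an algebraic function of $x$ and $y$. In particular, every potential with a third order integral is algebraic, unless the leading term takes one of the two forms (\ref{exc}) after a translation.
\end{theorem}

Both exceptions in (\ref{exc}) are necessary. The first occurs for the three-body Toda and elliptic Calogero systems. The second occurs for the coupling constant metamorphosis of the Toda system,
\[
V=\frac{f(\theta)}{r^3},\qquad f''=3f,\qquad Y=L_3^3+\frac34f'p_r+\frac{9f}{4r}L_3 .
\]
The strict inequality in (\ref{A}) cannot be relaxed either. The square of the integral that separates elliptic coordinates has $N=4$ and $\deg G=2$, and it allows arbitrary functions in $V$.

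Section \ref{s53} gives a form of algebraicity that does not refer to Cartesian coordinates.

\begin{theorem}
On any surface, let $N\geq3$, let $K$ not be divisible by the kinetic energy, and let the curve $W=0$ be irreducible. If $N\geq5$, assume also that its projective closure is smooth except for a possible node at the origin. Then $V$ and the rotation invariants of the coefficients of $Y$ in an orthonormal frame generate a field of transcendence degree at most two over $\mathbb C$.
\end{theorem}

The leading term $L_3^2p_x$ of \cite{tw} has $G=L_3$ and satisfies (\ref{A}). So all classical potentials with this leading term are algebraic, whether or not they separate. The quantum potential of \cite{tw} with the same leading term is built from the sixth Painlev\'e transcendent. Theorem \ref{t4} therefore fails in quantum mechanics.

We have not listed the algebraic potentials that occur. For $N\geq4$ we also leave open which leading terms violating (\ref{A}) allow transcendental nonseparable potentials.

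\end{document}
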